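\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\sm}{\setminus}

\begin{document}

\title[A composition series of length $\omega_3$]{A $C^*$-algebra with an elementary essential composition series of length $\omega_3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, consistently with ZFC, there is an AF subalgebra $\A$ of $\B(\ell_2)$ whose ideals form a continuous chain $(\I_\alpha)_{\alpha\leq\omega_3}$ with $\I_{\alpha+1}/\I_\alpha\cong\K(\ell_2)$ for all $\alpha<\omega_3$, and such that no quotient of $\A$ has a nonseparable commutative subalgebra. Hence a scattered $C^*$-algebra of countable width can have height $\omega_3$, even if it is required to be fully noncommutative and stable. This answers a question of Ghasemi and Koszmider in its fully noncommutative form.
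\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{nonstable}]
An increasing sequence $(\I_\alpha)_{\alpha\leq\beta}$ of ideals of a $C^*$-algebra $\A$, which is continuous at limit ordinals and runs from $\{0\}$ to $\A$, is an elementary essential composition series of length $\beta$ if, for each $\alpha<\beta$, the ideal $\I_{\alpha+1}/\I_\alpha$ of $\A/\I_\alpha$ is essential and isomorphic to $\K(\ell_2)$.
\end{definition}

Our main result concerns how long such a series can be.

\begin{theorem}\label{main}
Assume CH, $\square_{\omega_1}$ and $\square_{\omega_2}$. In a cardinal preserving forcing extension there is an AF algebra $\A\subseteq\B(\ell_2)$ such that
\begin{enumerate}
\item $\A$ has an elementary essential composition series of length $\omega_3$,
\item every commutative $C^*$-subalgebra of every quotient of $\A$ is separable.
\end{enumerate}
\end{theorem}
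\begin{proof}
This follows from Theorems \ref{series}, \ref{cardinals} and \ref{commutative}.
\end{proof}

The hypotheses hold in $L$ (\cite{jensen}). Some assumption beyond ZFC is needed, since (1) implies $2^\omega\geq\omega_3$. The terms of the series are the only ideals of $\A$. Indeed, if $\alpha$ is least such that $\I_{\alpha+1}$ is not included in a proper ideal $\mathcal J$, then $\mathcal J=\I_\alpha$ by essentiality.

Let us place the theorem in its context. By Lemma 1.6 of \cite{nonstable}, an algebra with an elementary essential composition series of length $\beta$ is scattered and fully noncommutative, and the series is its Cantor--Bendixson series. So it has countable width and height $\beta$. Ghasemi and Koszmider constructed in ZFC stable and nonstable examples of height $\omega_1$ (\cite{cb,nonstable}). Among commutative algebras of countable width, all heights below $\omega_2$ occur in ZFC by Juh\'asz and Weiss \cite{jw}. Height $\omega_2$ is consistent by Baumgartner and Shelah \cite{bs}, and all heights below $\omega_3$ are consistent by Mart\'\i nez \cite{martinez}; see the survey \cite{bagaria}. We know of no published construction, commutative or not, which reaches $\omega_3$.

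The introduction of \cite{cb} asks whether the commutative consistency results have fully noncommutative and stable versions. It singles out, as perhaps the most interesting problem, the consistency of a scattered $C^*$-algebra of countable width and height $\omega_3$. We obtain the following answer.

\begin{theorem}
It is consistent that for every $0<\beta\leq\omega_3$ there is a stable, fully noncommutative, scattered $C^*$-algebra of countable width and height $\beta$.
\end{theorem}
\begin{proof}
If $(\I_\alpha)_{\alpha\leq\omega_3}$ is as in Theorem \ref{main}, then $(\I_\alpha\otimes\K(\ell_2))_{\alpha\leq\beta}$ is an elementary essential composition series of $\I_\beta\otimes\K(\ell_2)$.
\end{proof}

It is also asked in \cite{cb} whether the combinatorics of a scattered $C^*$-algebra is always carried by a commutative one. Part (2) of Theorem \ref{main} says that at height $\omega_3$ such a carrier need not exist inside the algebra or its quotients. Nonseparable algebras whose commutative subalgebras are separable go back to Akemann and Doner \cite{ad} and Popa \cite{popa}. Scattered examples of density $\omega_1$ are in \cite{bk,hk}. We do not know whether Theorem \ref{main} holds with $\omega_4$ in place of $\omega_3$.

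We force with finite-dimensional approximations, as Hida and Koszmider do at $\omega_1$ in \cite{hk}. We use countable models as side conditions, a method of Todor\v cevi\'c \cite{todorcevic} which was applied to height $\omega_2$ in \cite{vv,mw}. The use of square sequences comes from the theory of walks on ordinals \cite{walks}. Lemma \ref{compare} is a comparison lemma of a familiar kind (cf.\ \cite{krueger}), and the tensor product in Lemma \ref{operations} is a finite version of the successor step of \cite{cb,nonstable}.

Two further ideas are needed. First, our families of models are not chains or symmetric systems. They only omit one configuration, which we call a fork. Second, we never join two matrix summands of an approximation into one. Each ordinal $\alpha<\omega_3$ carries a growing list of summands, and every summand becomes a separate term of the composition series. This leaves us free to append summands when we amalgamate.

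Section 2 deals with the side conditions. Section 3 defines the forcing and the algebra. Section 4 contains the amalgamation, and Section 5 proves part (2).

Ideals are closed and two-sided, and homomorphisms preserve the involution. AF means that a directed family of finite-dimensional subalgebras has dense union. Stronger conditions are smaller, and $\chi$ is a large regular cardinal.

\section{Admissible families of models}

We assume CH and fix a $\square_{\omega_2}$-sequence $(C_\gamma)_{\gamma<\omega_3}$. Thus $C_0=\emptyset$, $C_{\gamma+1}=\{\gamma\}$, and for limit $\gamma$ the set $C_\gamma$ is a club in $\gamma$. Its order type $o(\gamma)$ is at most $\omega_2$. We write $\beta\prec\gamma$ if $\beta<\gamma$ is a limit point of $C_\gamma$; then $C_\beta=C_\gamma\cap\beta$. We use the following notation:
\begin{itemize}
\item $C_\gamma(\nu)$ is the $\nu$-th element of $C_\gamma$, and $C_\gamma[X]=\{C_\gamma(\nu):\nu\in X\cap o(\gamma)\}$,
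\item $\gamma[\xi]=\min(C_\gamma\sm\xi)$ for $\xi<\gamma$,
\item $\Delta(\gamma,\gamma')<\omega_2$ is the order type of the longest common initial segment of $C_\gamma$ and $C_{\gamma'}$, for $\gamma\neq\gamma'$.
\end{itemize}
We also fix a $\square_{\omega_1}$-sequence $(D_\nu)_{\nu<\omega_2}$ and surjections $e_\nu:\omega_1\to\nu$ and $f_\xi:\omega_2\to\xi$ for $0<\nu<\omega_2$ and $0<\xi<\omega_3$. All elementary submodels contain these four sequences and, from Section 3 on, those of $H(\chi)$ contain the forcing.

\begin{definition}
Let $K$ be the trace on $\omega_3$ of a countable elementary submodel of $H(\omega_4)$. Its height is $h_K=K\cap\omega_1$. We call $K$ a model if for every limit point $\sigma$ of $K$:
\begin{enumerate}
\item[(M1)] $K\cap C_\sigma=C_\sigma[K]$, this set is cofinal in $\sigma$, and $o(\sigma)\notin K$ if $\sigma\notin K$,
\item[(M2)] if $\sigma<\omega_2$, then $D_\sigma\subseteq K$, and $D_\sigma$ has order type $h_K$ if $\sigma\notin K$.
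\end{enumerate}
\end{definition}

By elementarity $K\cap C_\gamma=C_\gamma[K]$ for $\gamma\in K$. If $\nu\notin K$ and $\min(K\sm\nu)<\omega_2$, then this minimum has cofinality $\omega_1$.

\begin{lemma}\label{many}
Every element of $H(\chi)$ belongs to a countable $\bP\prec H(\chi)$ such that $\bP\cap\omega_3$ is a model.
\end{lemma}
\begin{proof}
Take $\mathbf N\prec H(\chi)$ of size $\omega_1$ which is closed under countable sequences, and a countable $\mathbf M\prec H(\chi)$ with $\mathbf N\in\mathbf M$, both containing the given element. Put $\bP=\mathbf M\cap\mathbf N$ and $K=\bP\cap\omega_3$. Let $\sigma$ be a limit point of $K$. If $\sigma\in K$, then (M1) and (M2) hold by elementarity.

Otherwise $\sigma\in\mathbf N\sm\mathbf M$. Let $\sigma^*$ be the least ordinal of $\mathbf M$ above $\sigma$. Then $\sup(\mathbf N\cap\sigma^*)\in\mathbf M$ equals $\sigma^*$, so $\sigma^*<\omega_3$ has cofinality $\omega_1$. Hence $\mathbf N$ contains cofinally many $\beta\prec\sigma^*$, and $K$ contains such $\beta$ cofinally in $\sigma$. So $\sigma\prec\sigma^*$, and (M1) follows; note that $o(\sigma)\in K$ would give $\sigma=C_{\sigma^*}(o(\sigma))\in\mathbf M$. If $\sigma<\omega_2$, then $\sigma^*\leq\mathbf N\cap\omega_2$, and $D_\sigma=K\cap D_{\sigma^*}$ consists of the first $h_K$ elements of $D_{\sigma^*}$.
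\end{proof}

\begin{lemma}\label{compare}
Let $K,L$ be models.
\begin{enumerate}
\item[(a)] If $h_K\leq h_L$ and $\nu<\omega_2$ is an element of both or a limit point of both, then $K\cap\nu\subseteq L$.
\item[(b)] If $\sigma\notin L$ is a limit point of both, then $h_L\leq h_K$ and $L\cap C_\sigma\subseteq K$.
\item[(c)] Let $\bP$ be as in Lemma \ref{many} and $P=\bP\cap\omega_3$. If $I$ is the intersection of finitely many models, including $P$ and a model of smaller height, then $I\in\bP$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) For a common element $\nu$ we have $K\cap\nu=e_\nu[h_K]\subseteq L$. For a common limit point apply this to the elements of $D_\nu$.

(b) By (M1), $o(\sigma)\notin L$ is a limit point of both models. So $D_{o(\sigma)}$ has order type $h_L$, and this order type is at most $h_K$. Now use (a) and (M1).

(c) The ordinals $\nu=\sup(I\cap\omega_2)$ and $\sigma=\sup I$ are limit points of all the models involved, so they are in $P$ by (b). If $h$ is the least of the heights, then $I\cap\omega_2=\bigcup\{e_\xi[h]:0<\xi\in D_\nu\}\in\bP$ by (a). The set $Y=C_\sigma[D_{o(\sigma)}]\in\bP$ is a cofinal subset of $I$. Hence $I=\bigcup\{f_\xi[I\cap\omega_2]:0<\xi\in Y\}\in\bP$.
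\end{proof}

For $\nu<\omega_2$ write $K\to_\nu L$ if $h_L\leq h_K$ and $K\cap L$ meets $[\nu,\omega_2)$. A \emph{$\nu$-chain} is a sequence $K_0\to_\nu\dots\to_\nu K_n$ with $\nu\in K_0$. Putting $\nu_i=\min(K_i\sm\nu)$, we get from Lemma \ref{compare}(a) that
$$\nu_{i+1}\in K_i,\qquad \nu=\nu_0\leq\nu_1\leq\dots\leq\nu_n,\qquad K_{i+1}\cap\nu\subseteq K_i.$$
For a family $\M$ of models let $W(K_0,\nu)$ be the union of all members of $\nu$-chains in $\M$ which start at $K_0$. We say that $K$ \emph{absorbs} $Q$ below $\nu$ if $h_Q<h_K$ and $Q\cap\nu\subseteq K$. If a member of a $\nu$-chain absorbs $Q$ below $\nu$, then so does $K_0$.

\begin{definition}
A fork in $\M$ is a triple $(Q,K_0,\nu)$ such that $Q,K_0\in\M$, $\nu\in(K_0\cap\omega_2)\sm Q$, $K_0$ does not absorb $Q$ below $\nu$, and there are distinct $\gamma,\gamma'\in Q\cap W(K_0,\nu)$ with $\Delta(\gamma,\gamma')>\nu$. A finite family of models with no forks is called admissible.
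\end{definition}

Subfamilies of admissible families are admissible. If $\M\in\bP$ is admissible and $P=\bP\cap\omega_3$ is a model, then $\M\cup\{P\}$ is admissible, because $P$ includes and absorbs every member of $\M$.

A \emph{frame} for $\M$ is a $\bP\prec H(\chi)$, with $P=\bP\cap\omega_3$, such that either $\bP$ is countable and $P\in\M$, or $\bP$ has size $\omega_1$ and is closed under countable sequences. We call $K\in\M$ \emph{low} if $h_K<P\cap\omega_1$, and \emph{high} otherwise. High models exist only for countable frames. Let
$$Z=\bigcup\{K\cap P:K\in\M\text{ is low}\}.$$
Then $Z\in\bP$ and $K\cap Z\in\bP$ for all $K\in\M$; for countable frames this is Lemma \ref{compare}(c).

\begin{lemma}\label{union}
Let $\bP$ be a frame for an admissible $\M$. Let $K\mapsto K^*$ map $\M$ onto an admissible $\M^*\in\bP$ so that for all $K,L\in\M$:
\begin{enumerate}
\item[(R1)] $K^*\cap Z=K\cap Z$; $h_{K^*}=h_K$ if $K$ is low; and $h_{K^*}>h_L$ if $K$ is high and $L$ is low,
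\item[(R2)] for $\rho\in Z\cap\omega_2$, the set $K\cap L$ meets $[\rho,\omega_2)$ if and only if $K^*\cap L^*$ does.
\end{enumerate}
Then $\M\cup\M^*$ is admissible.
\end{lemma}
\begin{proof}
Suppose that $(Q,K_0,\nu)$ is a fork in the union. Fix witnesses $\gamma,\gamma'$ and two $\nu$-chains from $K_0$ whose last members contain them. Note that $\nu<t=\Delta(\gamma,\gamma')\in Q$. A model lying in both families is counted in $\M^*$. Call a model \emph{small} if it is low or belongs to $\M^*$.

For $\rho\in K\cap P\cap\omega_2$ we have $K\cap\rho\subseteq P$ if $K$ is small, and $P\cap\rho\subseteq K$ if $K$ is high. So in each chain:
\begin{equation}\label{back}
\text{if $K_i$ is small and $\nu_{i+1}\in P$, then $\nu_i\in P$.}
\end{equation}
Also $\nu_i\in P$ whenever $K_i$ or $K_{i-1}$ is in $\M^*$.

\emph{Case 1. $Q\in\M^*$.} No high $K_i$ has $\nu_i\in P$ or $\nu_{i+1}\in P$, since it would absorb $Q$.

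Suppose $\nu\notin P$. Then the frame is countable, as $\nu<t\in P$. By \eqref{back} no $\nu_i$ is in $P$, so both chains lie in $\M$. Since $K_0$ cannot absorb $P$, the triple $(P,K_0,\nu)$ is a fork in $\M$.

Suppose $\nu\in P$. Then $K_0$ is small, and so are all members of the chains. Replace each member of $\M$ in the chains by its star. A link with $\nu_{i+1}\in P$ survives by (R1). If $\nu_{i+1}\notin P$, take the last $j\leq i$ with $\nu_j\in P$. Then $K_j,K_i,K_{i+1}\in\M$ and $\nu_j\in Z$, so the link survives by (R2). The last members still contain $\gamma,\gamma'\in P$, and $K_0\cap\nu$ and $h_{K_0}$ are unchanged. We get a fork in $\M^*$.

\emph{Case 2. $Q\in\M$.} One of the chains has a member in $\M^*$. Going backwards from it with \eqref{back}, we see that either $K_0$ is small and $\nu\in P$, or the last high member $K_i$ satisfies $K_i\to_\nu P$.

For a countable frame, a chain with a member in $\M^*$ either ends in a subset of $P$, or continues after its last such member with some $L$ satisfying $P\to_\nu L$. Hence $(Q,K_0,\nu)$ is a fork in $\M$ if $K_0$ is high. Likewise $(Q,P,\nu)$ is a fork in $\M$ if $K_0$ is small and $P$ does not absorb $Q$ below $\nu$. So for either kind of frame we may assume that $K_0$ is small, $\nu\in P$, $Q$ is low and $Q\cap\nu\subseteq Z$.

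If both chains lie in $\M^*$, then $\gamma,\gamma'\in Q\cap P\subseteq Q^*$. So $t\in Q^*$ and $Q\cap t=Q^*\cap t$, and $(Q^*,K_0,\nu)$ is a fork in $\M^*$.

Otherwise let $K_j$ be the first member of $\M$ in one of the chains. Then $\nu_j\in Z$. Suppose that $i<j$, $K_i=L^*$ and $\nu_{i+1}\in Z$. Then $\nu_{i+1}\in L$. If $L$ were high, we would have $Q\cap\nu\subseteq L\cap Z\subseteq L^*$, and $L^*$ would absorb $Q$. So $L$ is low, $K_i\cap\nu_{i+1}=L\cap\nu_{i+1}\subseteq Z$ and $\nu_i\in Z$. By induction, $\nu\in Z$ and $K_0$ is low or is the star of a low model. Since heights do not increase along chains, all stars in the chains are stars of low models. Replace them by the original models. By (R1), and (R2) with $\rho=\nu$, we get a fork in $\M$.
\end{proof}

Let $\M$ be a finite family of models, and let $P$ be empty or come from a frame for $\M$. We call $a\subseteq\omega_3$ \emph{saturated} if $\sup(G\cap\xi)$ and $\min(G\sm\xi)$, when defined, belong to $a$ whenever $\xi\in a$ and $G$ is one of the sets $P$, $C_\gamma$, $C_\gamma[K]$ with $\gamma\in a$ and $K\in\M$.

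\begin{lemma}\label{saturate}
Every finite $a\subseteq\omega_3$ is included in a finite saturated set.
\end{lemma}
\begin{proof}
Let $b$ be the closure of $a$ under these operations. It is countable. Suppose that it is infinite, and let $\sigma$ be its largest limit point. Then $\cf\sigma=\omega$ and $b\sm\sigma$ is finite. Consider $P$ and the finitely many sets $G$ associated with $\gamma\in b\sm\sigma$. Each of them which is cofinal in $\sigma$ includes $C_\sigma[D_{o(\sigma)}]$. This follows from coherence, (M1) and (M2), and for an uncountable frame from $\sigma\in P$.

Choose $\eta\in C_\sigma[D_{o(\sigma)}]$ above $a\cap\sigma$ and above $G\cap\sigma$ for all the remaining sets $G$ under consideration. Then $(\eta+1)\cup(b\sm\sigma)$ includes $a$, and no operation leads from it into the interval $(\eta,\sigma)$. So $b\cap\sigma\subseteq\eta+1$, a contradiction.
\end{proof}

\section{Finite-dimensional approximations of the series}

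Let $k=\mathbb Q(i)$. A \emph{finite algebra} is a sum $M_{n_0}(k)\oplus\dots\oplus M_{n_l}(k)$ with ordered summands. Norms and multiplicities refer to complexifications. An embedding of finite algebras is \emph{triangular} if it sends the $s$-th summand to the $s$-th summand with multiplicity one, and to later summands with multiplicity zero. A \emph{tower} is a finite sequence of triangular embeddings. We regard its terms as subalgebras of the last one. There are only countably many towers, and countably many homomorphisms between finite algebras.

Given $\M$, the \emph{guides} of $\gamma<\omega_3$ are the set $C_\gamma\cup\{\gamma\}$ and the sets $(C_\gamma\cap K)\cup\{\gamma\}$ for $\gamma\in K\in\M$. A triple $(\xi,\mu,\gamma)$ with $\xi<\gamma$ is \emph{controlled} if $\mu=\min(G\sm\xi)$ for a guide $G$ of $\gamma$.

\begin{definition}
A condition $p\in\PP$ consists of
\begin{enumerate}
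\item a finite set $a=a_p\subseteq\omega_3$ of levels and an admissible family $\M_p$,
\item a tower for each $\alpha\in a$, with last term $F_\alpha$,
\item unital homomorphisms $\Phi_{\alpha\beta}:F_\beta\to F_\alpha$ for $\alpha\leq\beta$ in $a$, with $\Phi_{\alpha\alpha}=\id$.
\end{enumerate}
We require that for each controlled triple $(\xi,\mu,\gamma)$ with $\xi,\gamma\in a$ we have $\mu\in a$ and the triple commutes, that is,
$$\Phi_{\xi\gamma}=\Phi_{\xi\mu}\Phi_{\mu\gamma}.$$
Put $F_p=\bigoplus_{\alpha\in a}F_\alpha$. For $f\in F_\beta$ let $\hat f\in F_p$ have coordinates $\Phi_{\alpha\beta}(f)$ for $\alpha\leq\beta$ and $0$ for $\alpha>\beta$. As a vector space, $F_p$ is the direct sum of the $\hat F_\beta$.

We write $q\leq p$ if $a_p\subseteq a_q$, $\M_p\subseteq\M_q$, the towers of $q$ end-extend those of $p$, and the linear map $j:F_p\to F_q$ which sends $\hat f$ computed in $p$ to $\hat f$ computed in $q$ is a homomorphism.
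\end{definition}

The maps $j$ compose, so $\leq$ is transitive. Label the $s$-th summand of $F_\alpha$ by $(\alpha,s)$, and order the labels lexicographically. If $y\in F_p$ vanishes above the level $\alpha$, then so does $j(y)$, and $j(y)_\alpha=y_\alpha$. Hence $j$ is triangular with respect to the labels, and in particular injective.

\begin{lemma}\label{reduce}
Let a system of maps have its set of levels closed under controlled triples, and let all triples $(\xi,\gamma[\xi],\gamma)$ commute. If $(\gamma[\xi],\mu,\gamma)$ is controlled and commutes, then $(\xi,\mu,\gamma)$ commutes.
\end{lemma}
\begin{proof}
Let $\xi'=\gamma[\xi]$. We may assume that $\xi'<\mu<\gamma$. Then $\mu\prec\gamma$, so $\mu[\xi]=\xi'$ and $\Phi_{\xi\gamma}=\Phi_{\xi\xi'}\Phi_{\xi'\mu}\Phi_{\mu\gamma}=\Phi_{\xi\mu}\Phi_{\mu\gamma}$.
\end{proof}

Let $\beta\in a_p$, and let $\rho:F_\beta\to D$ be a unital homomorphism into a finite algebra. To \emph{append $\rho$ below $\beta$} means to replace $F_\alpha$ by $F_\alpha\oplus D$ for all $\alpha<\beta$, and $\Phi_{\alpha\gamma}$ by
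$$\Phi_{\alpha\gamma}\oplus\id\quad(\alpha<\gamma<\beta),\qquad \Phi_{\alpha\gamma}\oplus\rho\Phi_{\beta\gamma}\quad(\alpha<\beta\leq\gamma).$$
If $(\xi,\mu,\gamma)$ is controlled and $\xi<\beta\leq\mu$, then $(\beta,\mu,\gamma)$ is controlled or trivial. So the result is a condition. It extends $p$, since all new coordinates of $j(y)$ equal $\rho(y_\beta)$.

Call $p$ \emph{ample} if every $\Phi_{\alpha\beta}$ has a left inverse which is a unital homomorphism. Appending preserves the existence of such inverses. Appending $\id_{F_\beta}$ below each $\beta\in a_p$ makes $p$ ample.

\begin{lemma}\label{operations}
Let $p\in\PP$.
\begin{enumerate}
\item[(a)] For every finite saturated $b\supseteq a_p$ there is an ample $q\leq p$ with $a_q=b$ and $\M_q=\M_p$, in which every old level has a new summand.
\item[(b)] For every label $(\mu,s)$ of $p$ there is $q\leq p$ in which every summand with a smaller label of $p$ is larger than in $p$, and receives the summand $(\mu,s)$ of $F_p$ with nonzero multiplicity.
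\end{enumerate}
\end{lemma}
\begin{proof}
(a) Replace each $F_\alpha$ by $F_\alpha\oplus k$ and each $\Phi_{\alpha\beta}$ by $\Phi_{\alpha\beta}\oplus\id$. For $\alpha\in b\sm a_p$ put $F_\alpha=k$. This determines $\Phi_{\xi\alpha}$ for $\xi<\alpha$. For old $\gamma>\alpha$ let $\Phi_{\alpha\gamma}$ be the projection onto the new summand of $F_\gamma$. A controlled triple with old $\xi$ and $\gamma$ has an old middle term. All other controlled triples clearly commute, and $j(y)$ vanishes on all new summands. Finally make the condition ample.

(b) Let $\psi:F_\mu\to M_n(k)$ be the projection onto the $s$-th summand. Regard $M_n(k)$ as the corner of $T=M_{1+n}(k)$ complementary to a rank one projection $e$. Write $F_\mu=D^-\oplus D^+$, where $D^-$ consists of the summands before the $s$-th. For $\alpha<\mu$ replace $F_\alpha$ by $F_\alpha\otimes T$, using the embedding $f\mapsto f\otimes e$. Replace $F_\mu$ by $(D^-\otimes T)\oplus D^+$, using the unital triangular embedding
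$$\iota(f)=(f^-\otimes e+1\otimes\psi(f))\oplus f^+,\qquad f=f^-\oplus f^+.$$
For $\alpha<\beta<\mu<\gamma$ define the new maps by
\begin{align*}
\Phi'_{\alpha\beta}&=\Phi_{\alpha\beta}\otimes\id,\qquad\qquad \Phi'_{\mu\gamma}=\iota\,\Phi_{\mu\gamma},\\
\Phi'_{\alpha\mu}((g\otimes t)\oplus f^+)&=\Phi_{\alpha\mu}(g)\otimes t+\Phi_{\alpha\mu}(f^+)\otimes e+\Phi_{\alpha\mu}(1_{D^+})\otimes\psi(f^+),\\
\Phi'_{\alpha\gamma}(f)&=\Phi_{\alpha\gamma}(f)\otimes e+1\otimes\psi(\Phi_{\mu\gamma}(f)).
\end{align*}
They are unital homomorphisms, and $\Phi'_{\alpha\mu}(\iota(f))=\Phi_{\alpha\mu}(f)\otimes e+1\otimes\psi(f)$. Substitution shows that controlled triples still commute. For a triple $(\xi,\nu,\gamma)$ with $\xi<\mu<\nu$ one also uses that $(\mu,\nu,\gamma)$ is controlled. We have $j(y)_\alpha=y_\alpha\otimes e+1\otimes\psi(y_\mu)$ for $\alpha<\mu$, and $j(y)_\mu=\iota(y_\mu)$. So $j$ is a homomorphism with the required multiplicities.
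\end{proof}

For a generic filter, let $\A$ be the inductive limit of the complexified algebras $F_p$ along the maps $j$. It is an AF algebra.

\begin{theorem}\label{series}
$\A$ has an elementary essential composition series of length $\omega_3^V$ and embeds into $\B(\ell_2)$.
\end{theorem}
\begin{proof}
By Lemmas \ref{saturate} and \ref{operations}(a), every element of $\omega_3^V\times\omega$ occurs as a label. This set has order type $\omega_3^V$. For a label $x$ let $\I_x$ be the closed span of all summands with labels smaller than $x$. By triangularity these sets form a continuous chain of ideals with dense union, and $\A/\I_x$ is the inductive limit of the sums of summands with labels $\geq x$.

The quotient $\I_{x+1}/\I_x$ is the limit of the summands labelled $x$. They are embedded with multiplicity one, and their sizes are unbounded by Lemma \ref{operations}(b). So it is isomorphic to $\K(\ell_2)$.

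A nonzero ideal of $\A/\I_x$ contains a summand of some $F_p$, with $p$ in the filter and a label $y\geq x$. If $y>x$, then by Lemma \ref{operations}(b) and density it also contains the summand $x$ of a stronger condition in the filter. So $\I_{x+1}/\I_x$ is essential. In particular $\K(\ell_2)$ is an essential ideal of $\A$, whence $\A\subseteq\B(\ell_2)$.
\end{proof}

\section{Amalgamating a condition with its twin}

Fix a condition $p$ with $\M=\M_p$, and a frame $\bP$ for $\M$. Assume that $a=a_p$ is saturated, and fix $\theta\in R=a\cap P$. Put $A=(a\cap\theta)\sm P$ and
$$\xi^-=\sup(P\cap\xi),\qquad \xi^+=\min(P\sm\xi).$$
The \emph{gap} of $\xi\notin P$ is $[\xi^-,\xi^+)$. The ordinals $\tau=\xi^+$ for $\xi\in A$ are called \emph{ends}, and $B_\tau=a\cap[\tau^-,\tau)$. By saturation $\tau\in R$ and $\tau^-=\min B_\tau$. By elementarity $\tau^-\prec\tau$. If the frame is uncountable, then $\cf\tau=\omega_2$ and $\cf\tau^-=\omega_1$.

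For $\gamma\in P$ and $\xi\in\gamma\sm P$ we have $\sup(C_\gamma\cap\xi^+)\in P$. Therefore
\begin{equation}\label{gap}
\text{if $C_\gamma$ meets $[\xi,\xi^+)$, then $\xi^+\preceq\gamma$.}
\end{equation}

\begin{lemma}\label{tight}
If $\xi\in B_\tau$, $\gamma\in R$ and $\gamma\geq\tau$, then $\Phi_{\xi\gamma}=\Phi_{\xi\tau}\Phi_{\tau\gamma}$.
\end{lemma}
\begin{proof}
Use induction on $\gamma>\tau$. If $\gamma[\xi]=\gamma[\tau]$, apply the inductive hypothesis to $\gamma[\tau]\in R$. Otherwise $\tau\prec\gamma$ by \eqref{gap}. Then $\cf\tau<\omega_2$, so the frame is countable, and $(\xi,\tau,\gamma)$ is controlled through $P\in\M$.
\end{proof}

Let $\Omega$ be the finite set of all $o(\gamma)$ and all $\nu$ with $C_\gamma(\nu)\in a$, where $\gamma\in a$. Suppose that $K\in\M$ is high and that $\tau\notin K$ is an end. Then each of the sets
$$\{\beta\in P\cap K:\tau\prec\beta\},\qquad K\cap\{C_\beta(\nu):\beta\in P,\ \tau\prec\beta,\ o(\tau)<\nu<o(\beta)\},$$
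where $\nu\in\Omega$ is a limit ordinal, has at most one element. Indeed, for two distinct elements $y,y'$ the ordinal $\Delta(y,y')>o(\tau)$ lies in $K$. It also lies in $P$, being equal to $\Delta(\beta,\beta')$ for the corresponding $\beta,\beta'$. By Lemma \ref{compare}(a) we would get $o(\tau)\in K$, and so $\tau=C_y(o(\tau))\in K$. We call the elements of these finitely many sets \emph{exceptional}.

For each end $\tau$ choose $\eta_\tau\in P\cap\tau$ so large that $J_\tau=(\eta_\tau,\tau^-)$ contains no element of $a$ and no exceptional ordinal, and is disjoint from each $K\in\M$ and each $C_\gamma$ $(\gamma\in a)$ which is not cofinal in $\tau^-$. For a countable frame and $\nu\in\Omega\sm P$, choose similarly $\zeta_\nu\in P\cap\nu$ such that $(\zeta_\nu,\nu^-)$ is disjoint from each $K\in\M$ which is not cofinal in $\nu^-$.

By elementarity there is a condition $p^*\in\bP$, a \emph{twin} of $p$, with the following properties.
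\begin{enumerate}
\item[(T1)] There is an order isomorphism $\pi:a\to a_{p^*}$ which is the identity on $R$, preserves the towers and the maps $\Phi$, and sends $B_\tau$ onto a set $B'_\tau\subseteq J_\tau$.
\item[(T2)] $\M_{p^*}=\M^*$ is as in Lemma \ref{union}, and $K^*\subseteq\theta$ if and only if $K\subseteq\theta$.
\item[(T3)] The map $\pi$ preserves the relations $\xi\in C_\gamma$ and $\xi\prec\gamma$ in both directions. For a countable frame there is a map $\nu\mapsto\nu^*$ on $\Omega$ with $\nu^*=\nu$ for $\nu\in P$ and $\zeta_\nu<\nu^*<\nu^-$ otherwise, such that $o(\pi\gamma)=o(\gamma)^*$, and $\pi(C_\gamma(\nu))=C_{\pi\gamma}(\nu^*)$ whenever $\gamma,C_\gamma(\nu)\in a$.
\end{enumerate}
To see this, write the upper bounds as $\tau$ and $\nu^+$ instead of $\tau^-$ and $\nu^-$. Then $p$ itself satisfies these requirements and all their parameters are in $\bP$. For (R2) the parameters are initial segments of $Z\cap\omega_2$. We can also make $p^*$ satisfy any further formula with parameters in $\bP$ which is true of $p$.

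Put $A'=\pi[A]$ and $a'=\pi[a\cap(\theta+1)]$. A \emph{partner} of $p$ is an ample condition $q$ with $a_q=a'$ and $\M_q=\{K^*:K\in\M,\ K\subseteq\theta\}$, whose towers and maps agree with those of $p$ on $R\cap a'$, and which satisfies $\Phi_{\xi\gamma}=\Phi_{\xi\tau}\Phi_{\tau\gamma}$ for $\xi\in B'_\tau$ and $\tau\leq\gamma\in R\cap a'$. If $p$ is ample, the restriction of $p^*$ to these levels and models is a partner, by Lemma \ref{tight}.

\begin{proposition}\label{amalgam}
An ample $p$ and any partner $q$ have a common extension which keeps the towers of $p$ and $q$.
\end{proposition}
\begin{proof}
The family $\M\cup\M_q$ is admissible by Lemma \ref{union}. Below, $W(K,\nu)$ is computed in $\M$.

\emph{Step 1. The levels.} Let $a_0=a\cup a'$. For an uncountable frame let $S=\emptyset$. For a countable frame let $S$ consist of the ordinals $\mu=C_{\pi x}(\nu)$, where
$$x\in A,\quad o(x)\in P,\quad C_x(\nu)\in a,\quad \cf\nu=\omega_1,\quad P\cap[\nu,o(x))=\emptyset.$$
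Such a $\mu$ is not in $P$, and $\mu\prec\mu^+=\pi x$. Put $b=a_0\cup S$. Every element of $b\sm a$ lies in some $J_\tau$. The choice of $\eta_\tau$, coherence and Lemma \ref{compare}(b) give two facts:
\begin{enumerate}
\item[(F1)] If a guide $G$ of $\gamma\in a$ in $p$ meets $J_\tau$, then $C_\gamma\cap\tau^-=C_\tau\cap\tau^-$ and $P\cap C_\tau\subseteq G$.
\item[(F2)] If $K\in\M$ contains $\gamma\in A'\cup S$, then $K$ is high and contains every end $\tau\prec\gamma$.
\end{enumerate}

\begin{claim}\label{c1}
Let the frame be countable, $K\in\M$, $\beta=\pi x\in a'$, $o(x)\in P$ and $\xi\in b\cap C_\beta$. Then $\min((C_\beta[K]\cup\{\beta\})\sm\xi)\in b$.
\end{claim}

Let $\Omega_x=\{\nu:C_x(\nu)\in a\}$. By saturation, $\Omega_x$ is closed under $\nu\mapsto\nu^-$ for $\nu\notin P$, and under $\nu\mapsto\min(L\sm\nu)$ for $L\in\M$, as long as the value is below $o(x)=o(\beta)$.

We first show that $C_\beta(\nu)\in b$ if $\nu\in\Omega_x$ and either $\nu\in P$ or $\cf\nu=\omega_1$. For $\nu\in P$ this is (T3). Otherwise let $y=C_x(\nu^+)$, or $y=x$ if $\nu^+=o(x)$. Then $y\in a$, $C_y(\nu)\in a$ and $C_\beta(\nu)=C_{\pi y}(\nu)$. This ordinal is in $a$ if $y\in R$, and in $S$ if $y\in A$.

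Now write $\xi=C_\beta(\nu)$. Either $\nu\in\Omega_x$, or $\nu=\nu_0^*$ for some $\nu_0\in\Omega_x\sm P$. For $\xi\in a'$ this is (T3). For $\xi\in A\cup S$ we have $\xi^+=\pi y\preceq\beta$ by \eqref{gap}, where $C_y(\nu)\in a$ and $y\preceq x$; so $\nu\in\Omega_x$.

Let $\nu'=\min(K\sm\nu)$. We may assume that $\nu<\nu'<o(\beta)$, so $\cf\nu'=\omega_1$. It is enough to prove $\nu'\in\Omega_x$, which is clear if $\nu\in\Omega_x$. Suppose $\nu=\nu_0^*$. If $K$ were cofinal in $\nu_0^-$, Lemma \ref{compare}(a),(b) would give $\nu\in K$. So $K$ misses $[\nu,\nu_0^-)$, and $\nu'=\min(K\sm\nu_0^-)\in\Omega_x$. This proves the claim.

\begin{claim}\label{c2}
If $(\xi,\mu,\gamma)$ is controlled and $\xi,\gamma\in b$, then $\mu\in b$. Moreover $\gamma[\xi]\in S$ only if $\gamma[\xi]=\xi$.
\end{claim}

Consider first $\gamma[\xi]$. If $\gamma\in S$, it equals $\gamma^+[\xi]$. If $\gamma\in a$ and $\xi\in J_\tau$, it equals $\gamma[\tau^-]$ or $\tau[\xi]$ by (F1). So it remains to consider $\gamma\in a'$ and $\xi\in A\cup S$. By \eqref{gap}, $\gamma[\xi]$ is then $\gamma[\xi^+]\in a'$ or $\xi^+[\xi]$. The latter is in $a$ for $\xi\in A$, and equals $\xi$ for $\xi\in S$.

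Now let the guide $G$ come from a model $K$. If $K\in\M_q$, then $\gamma\in a'$ and $G\subseteq P$, so $\mu=\min(G\sm\xi^+)\in a'$. Let $K\in\M$. Replacing $\xi$ by $\gamma[\xi]$, assume that $\xi\in C_\gamma$. There are three cases.
\begin{itemize}
\item If $\gamma\in S$, or $\gamma\in A'$ and $o(\gamma)=\omega_2$, apply Claim \ref{c1} to $\beta=\gamma^+$.
\item If $\gamma\in A'$ and $o(\gamma)<\omega_2$, then $P\cap C_\gamma\subseteq G$ by (F2) and Lemma \ref{compare}(a).
\item If $\gamma\in a$, we may assume that $\xi\in J_\tau$. If $G$ misses $J_\tau$, then $\mu=\min(G\sm\tau^-)\in a$. Otherwise $P\cap C_\tau\subseteq G$ by (F1).
\end{itemize}
In the two situations left open, $\xi^+\in G$ by \eqref{gap}. So either $\xi\in P$ and $\mu=\xi$, or Claim \ref{c1} applies to $\beta=\xi^+$. This proves Claim \ref{c2}.

\emph{Step 2. The maps.} Keep the towers and maps of $p$ and $q$. Give each $\mu\in S$ the tower of $\mu^+$, and let $\Phi_{\mu\mu^+}$ and all maps between levels of $S$ in one gap be identities. For each end $\tau$ fix a left inverse $\sigma_\tau$ of $\Phi_{\tau^-\tau}$. Put
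\begin{align}
\Phi_{\xi\gamma}&=\Phi_{\xi\tau}\Phi_{\tau\gamma} &&(\xi\in B_\tau,\ \tau\leq\gamma\in a'),\label{one}\\
\Phi_{\xi\gamma}&=\Phi_{\xi\tau}\sigma_\tau\Phi_{\tau^-\gamma} &&(\xi\in B'_\tau,\ \tau^-\leq\gamma\in a),\label{two}\\
\Phi_{\xi\gamma}&=\Phi_{\xi^+\gamma} &&(\xi\in S,\ \xi^+\leq\gamma\in a_0).\label{three}
\end{align}
For $\gamma\in R\cap a'$ the first two formulas agree with the old maps, by Lemma \ref{tight} and the definition of a partner.

It remains to define $\Phi_{\xi\mu}$ for $\mu\in S$ and $\xi<\mu^-$. We use recursion on $\mu$ and, for fixed $\mu$, downward recursion on $\xi$.
\begin{enumerate}
\item[(a)] If $\xi\notin C_\mu$, put $\Phi_{\xi\mu}=\Phi_{\xi\xi'}\Phi_{\xi'\mu}$, where $\xi'=\mu[\xi]$.
\item[(b)] Suppose that $\xi\in C_\mu$ and that some member of $\M$ contains $\mu$ but not $\xi$. Let $L$ be such a member of maximal height, and let $\mu'=\min(((L\cap C_\mu)\cup\{\mu\})\sm\xi)$. If $\mu'<\mu$, put $\Phi_{\xi\mu}=\Phi_{\xi\mu'}\Phi_{\mu'\mu}$. If $\mu'=\mu$ and there is $\lambda\in a'\cap W(L,o(\mu))$ with $\mu\prec\lambda$, put $\Phi_{\xi\mu}=\Phi_{\xi\lambda}\sigma$, where $\sigma$ is a left inverse of $\Phi_{\mu^+\lambda}$.
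\item[(c)] In all other cases put $\Phi_{\xi\mu}=\Phi_{\xi\mu^+}$.
\end{enumerate}
The ordinal $\lambda$ in (b) is unique, and this is where admissibility is used. Indeed, $P\cap C_\mu$ meets $[\xi,\mu)$ while $L\cap C_\mu$ does not, so $L$ does not absorb $P$ below $o(\mu)\notin P$. Two values of $\lambda$ would make $(P,L,o(\mu))$ a fork.

\begin{claim}\label{c3}
Let $\gamma\in A'\cup S$, $\gamma\in K\in\M$ and $\xi\in b\cap C_\gamma$. Suppose that $\mu=\min((K\cap C_\gamma)\sm\xi)$ is in $a_0$ and $\mu>\xi$. Then $\Phi_{\xi\lambda}=\Phi_{\xi\mu}\Phi_{\mu\lambda}$ for all $\lambda\in a'\sm\gamma$.
\end{claim}

Here $\mu\prec\gamma$, and $K$ is high by (F2). If $\mu\in P$, then $P\cap C_\mu\subseteq K$ by Lemma \ref{compare}(a). So $P$ misses $[\xi,\mu)$, that is, $\mu=\xi^+$, and we use \eqref{one} or \eqref{three}. If $\mu\in B_\tau$, then $\tau\prec\gamma$ by \eqref{gap} applied to $\gamma^+$. By (F2) we get $\tau\in K$, hence $P\cap C_\tau\subseteq K$ and $\xi\in B_\tau$. Thus $(\xi,\mu,\tau)$ is controlled in $p$, and \eqref{one} gives the claim.

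\begin{claim}\label{c4}
Let $\mu\in S$, $\mu\in K\in\M$ and $\xi\in b\cap C_\mu$, and let $K\cap C_\mu$ miss $[\xi,\mu)$. If $\mu\prec\lambda\in a'\cap W(K,o(\mu))$, then $\Phi_{\xi\lambda}=\Phi_{\xi\mu}\Phi_{\mu\lambda}$.
\end{claim}

We argue by induction on $\mu$ and downward induction on $\xi$. If $\xi$ is in the gap of $\mu$, use \eqref{three}. Otherwise let $L$ and $\mu'$ be as in (b). Since $h_K\leq h_L$, we have $\lambda\in W(L,\nu)$ for every $\nu\in L$ with $\nu\leq o(\mu)$. If $\mu'=\mu$, then by uniqueness $\lambda$ is the ordinal used in (b), so
$$\Phi_{\xi\mu}\Phi_{\mu\lambda}=\Phi_{\xi\lambda}\sigma\Phi_{\mu^+\lambda}=\Phi_{\xi\lambda}.$$
If $\mu'<\mu$, the induction on $\xi$ gives $\Phi_{\xi\mu}\Phi_{\mu\lambda}=\Phi_{\xi\mu'}\Phi_{\mu'\lambda}$. This equals $\Phi_{\xi\lambda}$ by Claim \ref{c3} if $\mu'\in a_0$, and by the induction on $\mu$, applied to $\mu'$ and $L$, if $\mu'\in S$. This proves Claim \ref{c4}.

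\emph{Step 3. Controlled triples commute.} Let $\xi<\mu<\gamma$ be controlled by a guide $G$.

(i) Suppose that $\gamma\in a$, that $G$ is a guide in $p$ and that $\xi\in B'_\tau$. If $G$ misses $J_\tau$, then $\mu=\min(G\sm\tau^-)$, and we use \eqref{two} and the triple $(\tau^-,\mu,\gamma)$ of $p$. Otherwise $\mu=\tau[\xi]\in B'_\tau$ by (F1), and we use \eqref{two} and the triple $(\xi,\mu,\tau)$ of $q$.

(ii) Suppose that $\gamma\in a'$, that $G$ is a guide in $q$ and that $\xi\in B_\tau$. By \eqref{gap}, either $\mu=\min(G\sm\tau)$ or $\mu=\tau[\xi]\in B_\tau$. We use \eqref{one} and the triple $(\tau,\mu,\gamma)$ of $q$, respectively $(\xi,\mu,\tau)$ of $p$.

(iii) Suppose that $G$ is a guide in $p$ or $q$ and that $\xi\in S$. If $\mu$ is in the gap of $\xi$, use \eqref{three}. If $\mu\in a_0$, then \eqref{three} reduces the triple to $(\xi^+,\mu,\gamma)$, which is trivial or already treated.

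Together with (a) and Claim \ref{c2}, these cases cover all triples $(\xi,\gamma[\xi],\gamma)$ and all guides coming from $\M_q$. By Lemma \ref{reduce} we may now assume that $\xi\in C_\gamma$ and that $G$ comes from some $K\in\M$. The following cases remain.

(iv) If $\gamma\in A'$ and $\mu\in a_0$, use Claim \ref{c3}.

(v) Let $\gamma\in a_0$ and $\mu\in S$. By \eqref{three} we may assume that $\xi<\mu^-$. Then $G$ misses the elements of $P\cap C_\mu$ in $[\xi,\mu)$, so $\gamma\notin a$ by (F1). Hence $\gamma\in a'\cap K$, and Claim \ref{c4} applies with $\lambda=\gamma$.

(vi) Let $\gamma\in S$. We use induction on $\gamma$ and downward induction on $\xi$. If $\xi$ is in the gap of $\gamma$, all three maps are identities. Otherwise let $L$ and $\mu'$ be as in the definition of $\Phi_{\xi\gamma}$. By Lemma \ref{compare}(a), $K\cap C_\gamma\subseteq L$, so $\mu'\leq\mu$ and $\Phi_{\xi\gamma}=\Phi_{\xi\mu'}\Phi_{\mu'\gamma}$. If $\mu'<\mu$, then $(\mu',\mu,\gamma)$ is controlled through $K$, and $(\xi,\mu',\mu)$ is controlled through $L$. Both commute by induction or by the earlier cases. Hence so does $(\xi,\mu,\gamma)$.

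We have obtained a condition. For $y\in F_p$, the coordinate of $j(y)$ at $\xi\in B'_\tau$ is $\Phi_{\xi\tau}\sigma_\tau(y_{\tau^-})$. For $y\in F_q$, the coordinate at $\xi\in B_\tau$ is $\Phi_{\xi\tau}(y_\tau)$, and the coordinates above $\theta$ vanish. In both cases the coordinate at $\xi\in S$ repeats the one at $\xi^+$. So both maps $j$ are homomorphisms, and the condition extends $p$ and $q$.
\end{proof}

\begin{theorem}\label{cardinals}
$\PP$ has the $\omega_2$-chain condition and preserves $\omega_1$. So it preserves all cardinals.
\end{theorem}
\begin{proof}
Let $\bP$ be a frame for $\M_r$, where $r\in\PP$. Let $\mathcal D\in\bP$ be a set of conditions whose levels and models are included in some $\theta\in P$. We claim that if $r$ extends a member of $\mathcal D$, then $r$ is compatible with a member of $\mathcal D\cap\bP$. Extend $r$ to an ample $p$ with $\M_p=\M_r$ and a saturated $a_p\ni\theta$. Choose a twin $p^*$ which extends some $d^*\in\mathcal D\cap\bP$. The partner obtained by restricting $p^*$ still extends $d^*$, and Proposition \ref{amalgam} proves the claim.

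Suppose that $\mathcal D$ is an antichain of size $\omega_2$. By CH there is an uncountable frame containing $\mathcal D$ and a bound $\theta$. The claim, applied to $r\in\mathcal D\sm\bP$, gives a contradiction.

Now let $p_0$ force that $\dot g:\omega\to\omega_1^V$. Take $\bP\ni p_0,\dot g$ as in Lemma \ref{many}. Adding $P$ to $\M_{p_0}$ gives a condition $p_1\leq p_0$, because the new guides produce no new triples. Every maximal antichain $\mathcal D\in\bP$ has size at most $\omega_1$, so it has a bound $\theta\in P$. By the claim, $\mathcal D\cap\bP$ is predense below $p_1$. Hence $p_1$ forces that $\dot g$ takes its values in $h_P$.
\end{proof}

\section{The commutative subalgebras}

A partner need not be an exact copy of $p$. We use this freedom to make an element and its copy fail to commute.

\begin{theorem}\label{commutative}
Every commutative $C^*$-subalgebra of every quotient of $\A$ is separable.
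\end{theorem}
\begin{proof}
The nonzero quotients of $\A$ are the algebras $\A/\I_x$, where $x=(\alpha_0,s_0)$ is a label. Suppose that the theorem fails. By the Riesz lemma, some $p_0$ forces that $(\dot b_i)_{i<\omega_1}$ are commuting self-adjoint contractions in $\A/\I_x$ at mutual distances greater than $1/2$. Put $\varepsilon=1/400$.

For each $i$ choose a maximal antichain $\mathcal D_i$ below $p_0$ consisting of conditions $d$ which have the label $x$ and force that the image of some self-adjoint contraction $u_{d,i}\in F_d$ is within $\varepsilon$ of $\dot b_i$. By Theorem \ref{cardinals}, the levels and models of all these conditions are included in some $\theta<\omega_3$. Let $\bP$ be as in Lemma \ref{many} and contain all these objects. Take a generic filter containing $p_0$ with $P$ added.

The elements $\hat f$ with $f$ at levels in $P$ generate a separable subalgebra of $\A/\I_x$. Some $b_i$ is at distance at least $1/5$ from it. Choose $d\in\mathcal D_i$ and an ample $p\leq d$ in the filter, with $P\in\M_p$ and a saturated $a_p\ni\theta$. We use the notation of Section 4.

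Let $u$ be the image of $u_{d,i}$ in $F_p$, and let $v$ be the element of $\sum_{\gamma\in R}\hat F_\gamma$ which agrees with $u$ on $R$. Both vanish at the levels $\geq\theta$, and their images in $\A/\I_x$ are at distance at least $1/6$. By Lemma \ref{tight} there are an end $\tau>\alpha_0$ and $\alpha\in B_\tau$ such that the self-adjoint elements
$$g=u_\alpha,\qquad h=v_\alpha=\Phi_{\alpha\tau}(u_\tau)$$
of $D=F_\alpha$ satisfy $\|g-h\|\geq1/6$. From now on we work in the ground model.

Append $\id_{F_\alpha}$ below $\alpha$ and then $\id_{F_\tau}$ below $\tau$, and call the result $p$ again. Projecting $F_{\tau^-}$ onto the copy of $D$, and onto the copy of $F_\tau$ followed by the old $\Phi_{\alpha\tau}$, we get unital homomorphisms $\rho_1,\rho_2:F_{\tau^-}\to D$ with
$$\rho_1(u_{\tau^-})=g,\qquad \rho_2(u_{\tau^-})=h,\qquad \rho_1\Phi_{\tau^-\tau}=\rho_2\Phi_{\tau^-\tau}.$$
Choose a twin $p^*$ extending some $d^*\in\mathcal D_{i^*}$ such that the image $u^*$ of $u_{d^*,i^*}$ is the copy of $u$. Let $q$ be the partner obtained by restricting $p^*$. Put
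$$\rho=\begin{pmatrix}\rho_1&0\\0&\rho_2\end{pmatrix}:F_{\tau^-}\to M_2(D),\qquad w=\frac15\begin{pmatrix}3&-4\\4&3\end{pmatrix}.$$
In $p$ append $\rho$ below $\tau^-$. In $q$ append $w\rho(\cdot)w^*$ below $\pi(\tau^-)$. The unitary $w$ commutes with the range of $\rho\Phi_{\tau^-\tau}$. So, by Lemma \ref{tight}, the two new conditions still agree on $R\cap a'$, and the second is a partner of the first. Let $r$ be the common extension given by Proposition \ref{amalgam}.

Consider the appended copy of $M_2(D)$ at the level $\alpha_0$. Its labels are greater than $x$. There $u$ and $u^*$ have the coordinates $U=\operatorname{diag}(g,h)$ and $wUw^*$. The upper right entry of $[U,wUw^*]$ is $\frac{12}{25}(g^2-2gh+h^2)$, whose self-adjoint part is $\frac{12}{25}(g-h)^2$. Hence $r$ forces that in $\A/\I_x$
$$\|[u,u^*]\|\geq\frac{12}{25}\cdot\frac1{36}=\frac1{75}.$$
But $r$ also forces that $u$ and $u^*$ are within $\varepsilon$ of the commuting contractions $\dot b_i$ and $\dot b_{i^*}$. So this norm is at most $4\varepsilon=1/100$, a contradiction.
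\end{proof}

\end{document}
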